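\documentclass[12pt]{article}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newenvironment{subproof}{\par\noindent {\it Proof of claim}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tmr}{tmr}
\DeclareMathOperator{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{A resolution of the splitting problem for the inversion number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
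To {\it invert} a set of vertices of an oriented graph $D$ is to reverse every arc with both ends in this set. The {\it inversion number} $\inv(D)$ is the least number of inversions that make $D$ acyclic. Aubian et al.\ conjectured that, for all $k_1,k_2$, every oriented graph of sufficiently large inversion number has a vertex partition into two parts of inversion numbers at least $k_1$ and $k_2$. They proved this when $k_1$ or $k_2$ equals $1$.
Firstly, we show that the conjecture fails in every other case. In fact, for every $r$, there are oriented graphs of arbitrarily large inversion number in which any $r$ subdigraphs of inversion number at least $2$ have a common vertex.
Secondly, we show that for tournaments the conjecture holds with a threshold of order $k_1+k_2$, which is best possible.
Finally, we use our construction to prove that, for every fixed $k\geq 1$, it is NP-hard to distinguish oriented graphs of inversion number at most $1$ from those of inversion number greater than $k$.
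\medskip

\noindent{\bf Keywords:} inversion; oriented graph; tournament; vertex partition; hardness of approximation.
\end{abstract}

\section{Introduction}

All graphs and digraphs are finite. We write $[k]$ for $\{1,\dots,k\}$ and $D\langle X\rangle$ for the subdigraph of $D$ induced by $X$. Logarithms are in base $2$.

Given an oriented graph $D$ and a set $X\subseteq V(D)$, we {\bf invert} $X$ by reversing each arc whose two ends lie in $X$. A family of sets whose successive inversion leaves no directed cycle is a {\bf decycling family}, and the smallest size of such a family is the {\bf inversion number} $\inv(D)$. This parameter goes back to Belkhechine et al.~\cite{BBBP}. It cannot increase when passing to a subdigraph, and it is not sensitive to a single vertex (see~\cite{APSSW,AHH}):
\begin{equation}\label{eq:lip}
\inv(D)\leq \inv(D-x)+2 \qquad\mbox{for every } x\in V(D).
\end{equation}

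Several of the early questions on the inversion number have been answered. Its maximum over oriented graphs of order $n$ is $(1+o(1))n$~\cite{APSSW,AHH}. It is not additive under dijoins~\cite{APSSW,AHH}, not even approximately~\cite{BC}. Its value on the transitive tournament with reversed hamiltonian path was determined by Mao~\cite{Mao}.

The present paper is about a question of a more structural kind: must a large inversion number have two disjoint causes? By analogy with a problem of Alon and Stiebitz on the minimum out-degree (see~\cite{Alon}), Aubian, Havet, H\"orsch, Klingelhoefer, Nisse, Rambaud and Vermande proposed that it must.

\begin{conjecture}[Aubian et al.~\cite{AHH}]\label{conj:split}
For all positive integers $k_1,k_2$, there is an integer $f(k_1,k_2)$ with the following property. If $D$ is an oriented graph and $\inv(D)\geq f(k_1,k_2)$, then $V(D)$ has a partition $(V_1,V_2)$ with $\inv(D\langle V_1\rangle)\geq k_1$ and $\inv(D\langle V_2\rangle)\geq k_2$.
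\end{conjecture}

The case $k_1=k_2=1$ follows from the work of Bang-Jensen et al.~\cite{BCH} on oriented graphs without two disjoint directed cycles. To our knowledge, the strongest results so far were the following.

\begin{theorem}[Aubian et al.~\cite{AHH}]\label{thm:known}
Conjecture~\ref{conj:split} holds when $k_2=1$, with $f(k_1,1)\leq k_1+10$. It also holds for all $k_1,k_2$ if $D$ is required to be a tournament.
\end{theorem}

Our main result shows that Conjecture~\ref{conj:split} is false in a strong sense. An arbitrarily large inversion number can collapse to $1$ upon the deletion of any small proportion of a fixed set of vertices.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For all integers $k\geq 1$ and $r\geq 2$, there exist an oriented graph $D$ and a non-empty set $W\subseteq V(D)$ such that $\inv(D)>k$, while $\inv(D-Q)\leq 1$ for every $Q\subseteq W$ with $|Q|\geq |W|/r$.
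\end{restatable}

In such an oriented graph, a subdigraph of inversion number at least $2$ misses fewer than $|W|/r$ vertices of $W$. Hence any $r$ of these subdigraphs have a common vertex, although by~\eqref{eq:lip} at least $k/2$ vertices are needed to meet all of them. The examples are sparse: they are bipartite, and all vertices on one side have degree $4$.

Together with Theorem~\ref{thm:known}, this decides the splitting problem for every number of parts and all values of the parameters.

\begin{corollary}\label{cor:char}
Let $k_1,\dots,k_p$ be positive integers. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Every oriented graph $D$ of sufficiently large inversion number has a vertex partition $(V_1,\dots,V_p)$ with $\inv(D\langle V_i\rangle)\geq k_i$ for all $i\in[p]$.
\item At most one of $k_1,\dots,k_p$ is larger than $1$.
\end{enumerate}
In particular, $f(k_1,k_2)$ exists if and only if $\min\{k_1,k_2\}=1$.
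\end{corollary}
\begin{proof}
If (ii) holds, then we get (i) by applying Theorem~\ref{thm:known} $p-1$ times. If (ii) fails, then Theorem~\ref{thm:main} with $r=2$ shows that (i) fails.
\end{proof}

The core of the proof of Theorem~\ref{thm:main} is a statement on linear orders, proved in Section~\ref{sec:orders}. We order each of the sets $W\setminus Q$ in such a way that no bounded number of initial segments of these orders can be combined to bisect $W$. This relies on a construction of Anbalagan et al.~\cite{AHL}, which is based on a theorem of Haight~\cite{Haight} in additive number theory. In Section~\ref{sec:counter}, we turn these orders into an oriented graph.

\bigskip

Tournaments behave in the opposite way. Let $f_T(k_1,k_2)$ be the least threshold for which the conclusion of Conjecture~\ref{conj:split} holds for tournaments. The bound on $f_T$ in~\cite{AHH} is expressed through the largest order of a vertex-minimal tournament of a given inversion number. This order is finite~\cite{BBBP}, but we are not aware of any polynomial bound on it. By a different method, we find the order of magnitude of $f_T$.

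\begin{restatable}{theorem}{tourthm}\label{thm:tour}
There is an absolute constant $C$ such that $k_1+k_2\leq f_T(k_1,k_2)\leq C(k_1+k_2)$ for all positive integers $k_1,k_2$.
\end{restatable}

The proof is given in Section~\ref{sec:tour}. Its main step shows that orderings of a few overlapping subtournaments can be merged at a linear cost. The examples of Theorem~\ref{thm:main} are designed to make any such merging impossible.

\bigskip

The construction of Section~\ref{sec:counter} also has an algorithmic consequence. Deciding whether $\inv(D)\leq k$ is NP-complete for $k=1$, by Bang-Jensen et al.~\cite{BCH}, and for every fixed $k\geq 1$, by Alon et al.~\cite{APSSW}. In Section~\ref{sec:hard}, we strengthen both results.

\begin{restatable}{theorem}{hardthm}\label{thm:hard}
For every fixed positive integer $k$, it is NP-hard to distinguish oriented graphs $D$ with $\inv(D)\leq 1$ from those with $\inv(D)>k$.
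\end{restatable}

Thus, unless P${}={}$NP, no polynomial-time algorithm approximates the inversion number within a constant factor, or even within any function of the optimum. Since acyclicity is easy to test, the value $1$ cannot be lowered. We end with some open problems in Section~\ref{sec:further}.

\section{Linear orders that cannot be combined}\label{sec:orders}

Let $r\geq 2$ be an integer and let $W$ be a set of $n$ elements, which we call {\bf keys}. A set $Q\subseteq W$ is {\bf large} if $|Q|\geq n/r$. An {\bf order system} assigns to each large set $Q$ a linear order $<_Q$ on $W\setminus Q$.

A {\bf cut} of the system is a pair $(Q,L)$, where $Q$ is large and $L$ is a non-empty proper initial segment of $<_Q$. It {\bf separates} two keys if neither of them is in $Q$ and exactly one of them is in $L$. For a set $\mathcal S$ of cuts and a set $Z\subseteq W$, let $G(\mathcal S,Z)$ be the graph on $W\setminus Z$ in which two keys are adjacent if no cut of $\mathcal S$ separates them.

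The aim of this section is to find an order system for which $G(\mathcal S,Z)$ has a giant component whenever $\mathcal S$ and $Z$ are small. We need the following result. In its statement, loops count as directed cycles, and a set $J$ is {\bf dominated} by $u$ if there is an arc from $u$ to each vertex of $J$.

\begin{theorem}[Anbalagan et al.~\cite{AHL}]\label{thm:haight}
For all positive integers $c$ and $l$, there is a finite digraph with no directed cycle of length at most $c$ in which every set of at most $l$ vertices is dominated by some vertex.
\end{theorem}

Let us explain the idea. A cut $(Q,L)$ separates a key of $Q$ from nothing. So if $Q$ meets all the regions determined by the other cuts, then $(Q,L)$ does not help to disconnect the graph. We would like to discard the cuts one after another in this way, and there are two obstacles.

First, $Q$ is arbitrary, so it may itself be defined in terms of the other orders. We use Theorem~\ref{thm:haight} to ensure that such dependencies form no short cycle. Second, there are far too many large sets for their orders to be independent of each other. We therefore let $<_Q$ depend on a few nested samples of $Q$. For any bounded collection of large sets, there is a step at which sets with the same sample also have the same next sample. This refinement in steps was suggested by Ruzsa's treatment~\cite{Ruzsa} of Haight's theorem.

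\begin{theorem}\label{thm:orders}
Let $r\geq 2$ and $c\geq 1$ be integers and let $n$ be sufficiently large. There is an order system on $W$ such that, for every set $\mathcal S$ of at most $c$ cuts and every set $Z$ of at most $c$ keys, $G(\mathcal S,Z)$ has a connected component with more than $n/2$ vertices.
\end{theorem}

\begin{proof}
Set
\[
m=8rc^2,\qquad b=c(m+1),\qquad M=4r^2m^{2c},\qquad \delta=\frac{1}{5rm^{2c}},
\]
and let $H$ be the digraph given by Theorem~\ref{thm:haight} for $c$ and $l=2cM$. None of these objects depends on $n$, and all implicit constants below depend only on $r$ and $c$.

Let $q=\lceil\log n\rceil$, $N_0=0$, and $N_\ell=q^{2\ell}$ for $\ell\in[m]$. For $0\leq \ell\leq m$, an {\bf index of level $\ell$} is a pair $(u,s)$, where $u\in V(H)$ and $s$ is a sequence of $N_\ell$ keys. Let $\mathcal T$ be the set of all indices, and let $\mu$ be the uniform probability measure on $\Omega=[m]^{\mathcal T}$. A {\bf test} is a subset of $\Omega$ that depends on at most $b$ coordinates. Given a map $\xi:W\to\Omega$ and a test $A$, we write $W(A)=\{w\in W\mid \xi(w)\in A\}$.

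The number of tests is at most $|\mathcal T|^b\,2^{m^b}=2^{\bigO(q^{2m+1})}$. If the points $\xi(w)$ are chosen independently according to $\mu$, then by Hoeffding's inequality a given test $A$ violates
\begin{equation}\label{eq:pseudo}
\bigl|\,|W(A)|-\mu(A)n\,\bigr|\leq n^{2/3}
\end{equation}
with probability at most $2\exp(-2n^{1/3})$. We can therefore fix $\xi$ so that~\eqref{eq:pseudo} holds for every test.

A {\bf cell} is a test defined by prescribing the values of at most $2c$ coordinates. Its {\bf support} is the set of vertices $u\in V(H)$ such that some coordinate of the form $(u,s)$ is prescribed. Every cell has measure at least $m^{-2c}$.

\begin{claim}\label{cl:junta}
For every large set $Q$, there is a set $J(Q)$ of at most $2cM$ vertices of $H$ such that
\begin{equation}\label{eq:rich}
|Q\cap W(C)|\geq \frac{\mu(C)n}{2r}
\end{equation}
for every cell $C$ whose support is disjoint from $J(Q)$.
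\end{claim}
\begin{subproof}
Call a cell {\bf poor} if it violates~\eqref{eq:rich}. As $Q$ is large, a poor cell has non-empty support. Suppose that $C_1,\dots,C_M$ are poor cells with pairwise disjoint supports. For a uniformly random key, consider the random variables
\[
X_j=1-\frac{\mathbf 1_{W(C_j)}}{\mu(C_j)}\qquad (j\in[M]).
\]
We have $\E[\mathbf 1_QX_j]>1/r-1/(2r)=1/(2r)$. For $i\neq j$, the set $C_i\cap C_j$ is a test of measure $\mu(C_i)\mu(C_j)$. Hence~\eqref{eq:pseudo} gives $\E[X_iX_j]=o(1)$, and it also gives $\E[X_j^2]\leq m^{2c}-1+o(1)$. By the Cauchy--Schwarz inequality,
\[
\Bigl(\frac{M}{2r}\Bigr)^2<\Bigl(\E\Bigl[\mathbf 1_Q\sum_j X_j\Bigr]\Bigr)^2\leq \E\Bigl[\Bigl(\sum_jX_j\Bigr)^2\Bigr]\leq Mm^{2c},
\]
which contradicts the value of $M$.

So a maximal family of poor cells with pairwise disjoint supports has fewer than $M$ members. The union $J(Q)$ of their supports meets the support of every poor cell.
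\end{subproof}

The next claim is a standard sampling argument.

\begin{claim}\label{cl:sample}
For every large set $Q$, there is a sequence $s(Q)$ of $N_m$ elements of $Q$ with the following property. Let $\ell\in[m-1]$, let $A$ be a test that depends only on indices of level at most $\ell$ and satisfies $|Q\cap W(A)|\geq\delta n$, and let $Z$ be a set of at most $c$ keys. Then one of the first $N_{\ell+1}$ terms of $s(Q)$ lies in $W(A)\setminus Z$.
\end{claim}
\begin{subproof}
Choose the terms independently and uniformly in $Q$. For given $\ell$, $A$ and $Z$, each term lies in $W(A)\setminus Z$ with probability at least $\delta/2$. So the probability of failure is at most $\exp(-\delta N_{\ell+1}/2)=\exp(-\delta q^2N_\ell/2)$. There are $\bigO(n^{N_\ell})$ indices of level at most $\ell$, so for each $\ell$ there are $2^{\bigO(qN_\ell)}$ pairs $(A,Z)$. The claim follows from the union bound.
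\end{subproof}

We now define the order system. For each large set $Q$, fix a vertex $u(Q)$ of $H$ that dominates $J(Q)$. For $0\leq\ell\leq m$, let $t_\ell(Q)$ be the index of level $\ell$ formed by $u(Q)$ and the first $N_\ell$ terms of $s(Q)$. Note that $t_\ell(Q)$ determines $t_0(Q),\dots,t_{\ell-1}(Q)$. Define $h_Q:\Omega\to[m]$ by
\[
h_Q(\omega)=\omega\bigl(t_\lambda(Q)\bigr),\qquad\mbox{where } \lambda=\omega\bigl(t_0(Q)\bigr).
\]
Thus the coordinate of level $0$ selects the level at which the value is read. Let $<_Q$ be any linear order on $W\setminus Q$ along which $h_Q(\xi(w))$ is non-decreasing.

\medskip

Let $\mathcal S$ and $Z$ be as in the statement. We may assume that $\mathcal S\neq\emptyset$. Let $\mathcal Q$ be the set of large sets that occur in the cuts of $\mathcal S$. The size of $\{t_\ell(Q)\mid Q\in\mathcal Q\}$ is a non-decreasing function of $\ell$ with values in $[c]$. So there is an $\ell$ with $m-c\leq\ell\leq m-1$ such that, for all $Q,Q'\in\mathcal Q$,
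\begin{equation}\label{eq:stable}
t_\ell(Q)=t_\ell(Q')\quad\Longrightarrow\quad t_{\ell+1}(Q)=t_{\ell+1}(Q').
\end{equation}
Fix this $\ell$. Partition $\mathcal Q$ into classes $\mathcal Q_1,\dots,\mathcal Q_p$ according to the value of $t_\ell$, and pick $Q_i\in\mathcal Q_i$ for each $i\in[p]$. The vertices $u(Q_i)$ induce an acyclic subdigraph of $H$, because there are at most $c$ of them. We may thus number the classes so that $H$ has no arc from $u(Q_i)$ to $u(Q_j)$ with $i\leq j$. Then
\begin{equation}\label{eq:free}
u(Q_j)\notin J(Q_i)\qquad\mbox{whenever } i\leq j.
\end{equation}

For each cut $(Q,L)\in\mathcal S$, choose $\theta\in[m]$ such that $L$ contains every key $w\notin Q$ with $h_Q(\xi(w))<\theta$ and no key $w$ with $h_Q(\xi(w))>\theta$. Let $P$ be obtained from $[m]$ by removing the at most $c$ chosen values. Set
\[
\Gamma=\bigl\{\omega\in\Omega \;\big|\; \omega(t_0(Q_j))\leq\ell \mbox{ and } h_{Q_j}(\omega)\in P\mbox{ for all } j\in[p]\bigr\}.
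\]
This set depends only on the coordinates $t_\lambda(Q_j)$ with $0\leq\lambda\leq\ell$ and $j\in[p]$, so it is a test. A key is {\bf good} if it lies in $W(\Gamma)\setminus Z$. The {\bf profile} of a good key $w$ is
\[
\bigl(h_{Q_1}(\xi(w)),\dots,h_{Q_p}(\xi(w))\bigr)\in P^p.
\]
For $Q\in\mathcal Q_j$, the functions $h_Q$ and $h_{Q_j}$ coincide on $\Gamma$. By the choice of $P$, we obtain the following.

\begin{itemize}
\item[$(\ast)$] If the profiles of two good keys agree in coordinate $j$, then no cut $(Q,L)\in\mathcal S$ with $Q\in\mathcal Q_j$ separates these keys.
\end{itemize}

\begin{claim}\label{cl:hit}
Let $i\in[p]$ and $x_i,\dots,x_p\in P$. There is a good key that belongs to every member of $\mathcal Q_i$ and whose profile ends with $(x_i,\dots,x_p)$.
\end{claim}
\begin{subproof}
Let $C$ be the cell defined by
\[
\omega(t_0(Q_j))=\ell\quad\mbox{and}\quad\omega(t_\ell(Q_j))=x_j\qquad\mbox{for } i\leq j\leq p.
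\]
These conditions are compatible, since $\ell\geq 1$ and the indices $t_\ell(Q_j)$ are distinct.

Let $\omega$ be uniformly random in $C$. The conditions defining $\Gamma$ hold for all $j\geq i$. Now let $j<i$. The coordinate $\omega(t_0(Q_j))$ is either equal to $\ell$ or uniform in $[m]$, so it exceeds $\ell$ with probability at most $c/m$. None of the coordinates $t_1(Q_j),\dots,t_\ell(Q_j)$ is prescribed in $C$. So the probability that $\omega(t_0(Q_j))\leq \ell$ and $h_{Q_j}(\omega)\notin P$ is also at most $c/m$. Summing over $j$ yields
\begin{equation}\label{eq:bad}
\mu(C\setminus\Gamma)\leq\frac{2c^2}{m}\,\mu(C)=\frac{\mu(C)}{4r}.
\end{equation}

The sets $C\cap\Gamma$ and $C\setminus\Gamma$ depend only on the coordinates listed for $\Gamma$, so they are tests. By~\eqref{eq:free}, the support of $C$ is disjoint from $J(Q_i)$. Hence \eqref{eq:pseudo}, \eqref{eq:rich} and~\eqref{eq:bad} give
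\[
|Q_i\cap W(C\cap\Gamma)|\geq\frac{\mu(C)n}{2r}-\frac{\mu(C)n}{4r}-n^{2/3}\geq\delta n.
\]
By Claim~\ref{cl:sample}, some key $w\in W(C\cap\Gamma)\setminus Z$ is among the first $N_{\ell+1}$ terms of $s(Q_i)$. This key is good and its profile ends with $(x_i,\dots,x_p)$. By~\eqref{eq:stable}, it is a term of $s(Q)$ for every $Q\in\mathcal Q_i$, and so it belongs to every such $Q$.
\end{subproof}

The case $i=1$ shows that every element of $P^p$ is the profile of a good key.

\begin{claim}\label{cl:conn}
Let $0\leq i\leq p$. Two good keys whose profiles agree in all coordinates larger than $i$ lie in the same component of $G(\mathcal S,Z)$.
\end{claim}
\begin{subproof}
We use induction on $i$. The case $i=0$ follows from $(\ast)$. Let $i\geq 1$ and fix $x_{i+1},\dots,x_p\in P$. By Claim~\ref{cl:hit}, there is a good key $v$ that belongs to every member of $\mathcal Q_i$ and whose profile is $(x_1,\dots,x_p)$ for some $x_1,\dots,x_i\in P$.

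Let $w$ be any good key with a profile of the form $(y_1,\dots,y_i,x_{i+1},\dots,x_p)$. It suffices to show that $w$ is in the component of $v$. Take a good key $w'$ with profile
\[
(x_1,\dots,x_{i-1},y_i,x_{i+1},\dots,x_p).
\]
By induction, $w$ and $w'$ are in the same component. Moreover, no cut $(Q,L)\in\mathcal S$ separates $w'$ from $v$. Indeed, if $Q\in\mathcal Q_i$ then $v\in Q$, and otherwise $(\ast)$ applies. So $w'$ is equal or adjacent to $v$.
\end{subproof}

By Claim~\ref{cl:conn} with $i=p$, all good keys lie in one component. The computation leading to~\eqref{eq:bad}, with $\Omega$ in place of $C$, gives $\mu(\Gamma)\geq 1-1/(4r)\geq 7/8$. So the number of good keys is at least $7n/8-n^{2/3}-c>n/2$.
\end{proof}

\section{Oriented graphs that cannot be split}\label{sec:counter}

We prove Theorem~\ref{thm:main} by means of a general construction, which is used again in Section~\ref{sec:hard}.

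Let $G$ be an undirected graph in which some pairs of vertex-disjoint edges are declared to be {\bf in conflict}. The oriented graph $D(G)$ consists of the vertices of $G$ and of one new vertex $z_{e,f}$ for each ordered pair $(e,f)$ of edges in conflict. There are arcs from both ends of $e$ to $z_{e,f}$ and from $z_{e,f}$ to both ends of $f$, and there are no other arcs. In particular, $V(G)$ is a stable set of $D(G)$.

We regard an edge as the set of its two ends, and we say that it {\bf leaves} $Y$ if exactly one of its ends is in $Y$. For subsets $A,B$ of a linearly ordered set, $A<B$ means that $a<b$ for all $a\in A$ and $b\in B$.

\begin{lemma}\label{lem:upper}
Let $Q\subseteq V(G)$ and let $\rho$ be a map from $V(G)\setminus Q$ to a linearly ordered set. Suppose that $\rho(e\setminus Q)<\rho(f\setminus Q)$ or $\rho(f\setminus Q)<\rho(e\setminus Q)$ whenever $e$ and $f$ are in conflict. Then $\inv(D(G)-Q)\leq 1$.
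\end{lemma}
\begin{proof}
Invert the set formed by $V(G)\setminus Q$ and all vertices $z_{e,f}$ with $\rho(f\setminus Q)<\rho(e\setminus Q)$. This reverses exactly the arcs incident with these vertices $z_{e,f}$. Afterwards, $\rho(u)<\rho(v)$ for every directed path $(u,z,v)$ with $u,v\in V(G)\setminus Q$. A directed cycle would be a concatenation of such paths, so there is none.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $W\subseteq V(G)$ have even size, and suppose that $\inv(D(G))\leq k$. Then there is a set $Y\subseteq V(G)$ with $|Y\cap W|=|W|/2$ such that the edges leaving $Y$ can be coloured with $4^k$ colours so that no two edges of the same colour are in conflict.
\end{lemma}
\begin{proof}
Let $(X_1,\dots,X_k)$ be a decycling family, some of whose sets may be empty. For each vertex $v$, let $\mathbf x_v\in\F_2^k$ record which of the sets contain $v$. An arc between $u$ and $v$ ends up reversed if and only if $\mathbf x_u\cdot\mathbf x_v=1$. Take an acyclic ordering of the resulting oriented graph, and let $Y$ be an initial segment of its restriction to $V(G)$ that contains half of $W$. If an edge $e$ has ends $e^-\in Y$ and $e^+\notin Y$, give it the colour $(\mathbf x_{e^-},\mathbf x_{e^+})$.

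Suppose that $e$ and $f$ have the same colour and are in conflict. The two arcs of the directed path $(e^-,z_{e,f},f^-)$ are either both reversed or both unchanged. So $z_{e,f}$ lies between $e^-$ and $f^-$ in the acyclic ordering. For the same reason, it lies between $e^+$ and $f^+$. This is impossible, because both $e^-$ and $f^-$ precede both $e^+$ and $f^+$.
\end{proof}

In our applications, each edge $e$ of $G$ comes with two sets of size $2$: its set of {\bf terminals} $\pi(e)$ and its {\bf border} $\beta(e)$. Two edges $e,f$ are {\bf remote} if
\[
\pi(e)\cap\pi(f)=\pi(e)\cap\beta(f)=\beta(e)\cap\pi(f)=\emptyset .
\]

\begin{remark}\label{rem:six}
Among any six edges with pairwise disjoint sets of terminals, two are remote.
\end{remark}
\begin{proof}
Each border meets at most two of the six sets of terminals. So at most $12$ of the $15$ pairs fail to be remote.
\end{proof}

We can now prove our main result, restated here.

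\mainthm*

\begin{proof}
Apply Theorem~\ref{thm:orders} with $c=15\cdot 4^k$ and a large even $n$, to obtain an order system on a set $W$ of $n$ keys. The {\bf border} of a cut $(Q,L)$ consists of the last key of $L$ and its successor in $<_Q$. Two cuts $(Q,L)$ and $(Q',L')$ are {\bf close} if $Q=Q'$ and their borders intersect. Each cut is close to at most three cuts, itself included.

We build a subdivision $G$ of the complete graph on $W$. Consider a pair $\{a,b\}$ of keys, and call one of them $a$. For each large set $Q$ containing neither $a$ nor $b$, list the interval of $<_Q$ with ends $a$ and $b$ as $a=w_0,w_1,\dots,w_j=b$. Let $P_{ab}^Q$ be a path $v_0v_1\dots v_j$, and {\bf label} its edge $v_{i-1}v_i$ with the cut $(Q,L)$ whose border is $\{w_{i-1},w_i\}$. There is at least one such $Q$, namely $W\setminus\{a,b\}$. Concatenate the paths $P_{ab}^Q$ in any order, each traversed from $v_0$ to $v_j$, to form a path $P_{ab}$ from $a$ to $b$. Let $G$ be the union of the paths $P_{ab}$, taken internally disjoint.

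For an edge $e$ of $P_{ab}$, let $\pi(e)=\{a,b\}$ and let $\beta(e)$ be the border of its label. Observe that the label of $e$ separates $a$ and $b$. We declare two edges to be in conflict if they are remote and their labels are not close. Remote edges lie on vertex-disjoint paths, so $D=D(G)$ is well defined.

\medskip

We first show that $\inv(D-Q)\leq 1$ for every large set $Q$. Extend the ordered set $(W\setminus Q,<_Q)$ by appending a new element $\infty_{ab}$ for each pair $\{a,b\}\subseteq Q$. Define $\rho$ on $V(P_{ab})\setminus Q$ as follows.
\begin{itemize}
\item If $a,b\notin Q$, then $\rho$ maps the vertex $v_i$ of $P_{ab}^Q$ to $w_i$. It maps the vertices before $P_{ab}^Q$ to $a$, and those after $P_{ab}^Q$ to $b$.
\item If exactly one of $a,b$ is outside $Q$, then $\rho$ is constant and equal to this key.
\item If $a,b\in Q$, then $\rho$ is constant and equal to $\infty_{ab}$.
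\end{itemize}
Every key outside $Q$ is mapped to itself, so this defines $\rho$ on $V(G)\setminus Q$.

Call an edge {\bf long} if its label has the form $(Q,L)$. If $e$ is long, then $\rho(e\setminus Q)=\beta(e)$ is a pair of consecutive elements. If $e$ is an edge of $P_{ab}$ that is not long, then $\rho(e\setminus Q)$ has at most one element, which is $a$, $b$ or $\infty_{ab}$.

Let $e$ and $f$ be in conflict. If both are long, then their borders are disjoint because their labels are not close. Otherwise, $\rho(e\setminus Q)$ and $\rho(f\setminus Q)$ are disjoint because $e$ and $f$ are remote. In both cases these two sets are disjoint intervals, and Lemma~\ref{lem:upper} gives $\inv(D-Q)\leq 1$.

\medskip

Now suppose for a contradiction that $\inv(D)\leq k$. Take a set $Y$ and a colouring as in Lemma~\ref{lem:lower}. For each pair $\{a,b\}$ of keys with exactly one member in $Y$, choose an edge $e_{ab}$ of $P_{ab}$ that leaves $Y$. Let $\mathcal M$ be a maximal set of chosen edges such that any two of them have disjoint sets of terminals and labels that are not close.

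Two remote edges of $\mathcal M$ are in conflict, so they have different colours. By Remark~\ref{rem:six}, each colour appears at most five times in $\mathcal M$, and thus $|\mathcal M|\leq 5\cdot 4^k$. Let $Z$ be the set of all terminals of edges of $\mathcal M$, and let $\mathcal S$ be the set of all cuts that are close to the label of an edge of $\mathcal M$. Then $|Z|\leq c$ and $|\mathcal S|\leq c$.

Let $a,b\in W\setminus Z$, with exactly one of them in $Y$. By the maximality of $\mathcal M$, the label of $e_{ab}$ belongs to $\mathcal S$. This label separates $a$ and $b$, so they are not adjacent in $G(\mathcal S,Z)$. Consequently, each component of $G(\mathcal S,Z)$ is contained in $W\cap Y$ or in $W\setminus Y$, and so has at most $n/2$ vertices. This contradicts Theorem~\ref{thm:orders}.
\end{proof}

\section{Splitting tournaments}\label{sec:tour}

For the proof of Theorem~\ref{thm:tour}, it is convenient to work with ranks over $\F_2$. Let $T$ and $T'$ be tournaments on the same set $V$. A {\bf disagreement matrix} for $T$ and $T'$ is a matrix in $\F_2^{V\times V}$, with arbitrary diagonal, whose entry $(u,v)$ for $u\neq v$ is $1$ exactly when the pair $\{u,v\}$ is oriented differently in $T$ and $T'$. Let $d(T,T')$ be the minimum rank of such a matrix. The function $d$ satisfies the triangle inequality, and it does not increase when vertices are deleted.

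We identify linear orders with transitive tournaments, and we set $\tmr(T)=\min_\sigma d(T,\sigma)$, where $\sigma$ ranges over the linear orders on $V(T)$.

\begin{theorem}[Behague et al.~\cite{BJMO}]\label{thm:tmr}
Every tournament $T$ satisfies $\tmr(T)\leq\inv(T)\leq\tmr(T)+1$.
\end{theorem}

We also use the following bound, which comes from Frankl's random walk method.

\begin{theorem}[Frankl~\cite{Frankl}; see also~\cite{FT}]\label{thm:frankl}
Let $\mathcal F$ be a family of subsets of a finite set $V$ such that $|X\cap Y|\geq t$ for all $X,Y\in\mathcal F$. Let $0<p<1/2$, and let $R$ contain each element of $V$ independently with probability $p$. Then $\Pr[R\in\mathcal F]\leq\bigl(p/(1-p)\bigr)^t$.
\end{theorem}

Our first lemma says that two linear orders at small distance are made of the same few pieces. It is a rank version of the breakpoint bound for sorting by reversals (see~\cite{BP}).

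\begin{lemma}\label{lem:break}
Let $\sigma$ and $\tau$ be linear orders on $V$. There is a set $F\subseteq V$ with $|F|\leq 4d(\sigma,\tau)$ such that every interval of $\sigma$ disjoint from $F$ is an interval of $\tau$, on which $\sigma$ and $\tau$ are equal or opposite.
\end{lemma}
\begin{proof}
Let $F$ be the set of vertices $u$ that have a successor $u'$ in $\sigma$ such that $u$ and $u'$ are not consecutive in $\tau$. The assertion on intervals is clear, and it remains to bound $|F|$.

Take a disagreement matrix of rank $d=d(\sigma,\tau)$. For $u\in F$, let $y_u$ be the sum of its rows $u$ and $u'$. Outside $\{u,u'\}$, the vector $y_u$ is the indicator of the non-empty set of vertices lying strictly between $u$ and $u'$ in $\tau$. Hence $y_u$ is the indicator of a non-empty interval of $\tau$.

Consider the $|V|+1$ gaps of $\tau$, including those at both ends. Let $\partial$ be the linear map that sends the unit vector of each vertex to the sum of the unit vectors of the two gaps next to it. The support of $\partial y_u$ consists of two gaps, one of which is next to $u$. The vectors $\partial y_u$ span a space of dimension at most $d$. Choosing a basis among them, we see that their supports cover at most $2d$ gaps. Each gap is next to at most two vertices, so $|F|\leq 4d$.
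\end{proof}

The next lemma is the merging step announced in the introduction. We make no attempt to optimise the constant.

\begin{lemma}\label{lem:glue}
Let $k\geq 1$, let $T$ be a tournament, and let $(V_1,\dots,V_5)$ be a partition of $V(T)$ into possibly empty sets. If $\tmr(T-V_i)\leq k$ for all $i\in[5]$, then $\tmr(T)\leq 10^5k$.
\end{lemma}
\begin{proof}
Write $V=V(T)$. For each $i$, let $\sigma_i$ be a linear order on $V\setminus V_i$ with $d(T-V_i,\sigma_i)\leq k$. We denote by $[u,w]_i$ the closed interval of $\sigma_i$ with ends $u$ and $w$, in either order.

For $i\neq j$, the restrictions of $\sigma_i$ and $\sigma_j$ to $V\setminus(V_i\cup V_j)$ are at distance at most $2k$. Apply Lemma~\ref{lem:break} to each of the $20$ ordered pairs $(i,j)$, and let $F$ be the union of the resulting sets. Then $|F|\leq 160k$, and the following holds.

\begin{itemize}
\item[$(\ast\ast)$] If $u,w\notin V_i\cup V_j$ and $[u,w]_i\cap F=\emptyset$, then $[u,w]_i\setminus V_j=[u,w]_j\setminus V_i$, and $\sigma_i$ and $\sigma_j$ are equal or opposite on this set.
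\end{itemize}

For $u,w\in V\setminus F$, say that $i$ is {\bf clean} for $u,w$ if $u,w\notin V_i$ and $[u,w]_i\cap F=\emptyset$. Write $u\sim w$ if at least two values of $i$ are clean for $u,w$.

\begin{claim}\label{cl:equiv}
If $u\sim w$, then every $l$ with $u,w\notin V_l$ is clean for $u,w$. Moreover, $\sim$ is an equivalence relation on $V\setminus F$.
\end{claim}
\begin{subproof}
Let $i\neq j$ be clean for $u,w$. By $(\ast\ast)$, the set $[u,w]_l\cap F$ is contained in both $V_i$ and $V_j$, so it is empty.

Reflexivity and symmetry are clear. Suppose that $u\sim v$ and $v\sim w$. At least two parts $V_i$ contain none of $u,v,w$. For each of them, $[u,w]_i$ is contained in $[u,v]_i\cup[v,w]_i$, which is disjoint from $F$. So $u\sim w$.
\end{subproof}

A {\bf block} is an equivalence class of $\sim$ or a singleton contained in $F$. The blocks form a partition of $V$.

\begin{claim}\label{cl:blocks}
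For every block $B$ and every $i$, the set $B\setminus V_i$ is an interval of $\sigma_i$. There are at most $1765k$ blocks.
\end{claim}
\begin{subproof}
Let $u,w$ be distinct vertices of $B\setminus V_i$ and let $v\in[u,w]_i$. By Claim~\ref{cl:equiv}, $v\notin F$. Choose $j\neq i$ with $u,v,w\notin V_j$. By $(\ast\ast)$, we have $v\in[u,w]_j$. Both $i$ and $j$ are clean for $u,w$, hence also for $u,v$. So $v\in B$.

Next, let $i,j,l$ be distinct. The set $F$ divides each of $\sigma_i$ and $\sigma_j$ into at most $|F|+1$ segments. Two vertices of $V_l\setminus F$ are equivalent if they lie in the same segment of $\sigma_i$ and in the same segment of $\sigma_j$. By $(\ast\ast)$, the intersection of $V_l$ with a segment of $\sigma_i$ is an interval of the restriction of $\sigma_j$ to $V_l$. We thus have two partitions of $V_l\setminus F$ into intervals of the same order, and their common refinement has at most $2|F|+1$ parts. Altogether, the number of blocks is at most $5(2|F|+1)+|F|\leq 1765k$.
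\end{subproof}

\begin{claim}\label{cl:between}
Every block $B$ has a linear order that is equal or opposite to $\sigma_i$ on $B\setminus V_i$, for each $i\in[5]$.
\end{claim}
\begin{subproof}
By Claim~\ref{cl:equiv} and $(\ast\ast)$, any two orders $\sigma_i,\sigma_j$ are equal or opposite on $B\setminus(V_i\cup V_j)$. So the statement that one vertex of $B$ lies between two others has the same meaning in all the orders that contain these three vertices. Any four vertices lie outside some $V_i$. Hence, on every set of at most four vertices of $B$, this betweenness relation comes from a linear order.

It is classical that it then comes from a linear order on $B$ (see~\cite{HK}); here is the argument. We may assume that $|B|\geq 2$. Choose distinct $a,b\in B$ with as many vertices as possible between them. If $b$ were between $a$ and some $x$, then every vertex between $a$ and $b$ would be between $a$ and $x$ too, contradicting the choice. The same holds with $a$ and $b$ exchanged, so all other vertices are between $a$ and $b$. Considering the sets $\{a,b,x,y\}$, we see that $a$ is not between any two vertices. Now put $a$ first, and let $x$ precede $y$ if $x$ is between $a$ and $y$. Considering the sets $\{a,x,y,z\}$, we see that this is a linear order with the given betweenness relation.

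The claim follows, since two linear orders with the same betweenness relation are equal or opposite.
\end{subproof}

Order each block as in Claim~\ref{cl:between}, and concatenate the blocks arbitrarily to obtain a linear order $\sigma$ on $V$. By Claims~\ref{cl:blocks} and~\ref{cl:between}, whether $\sigma$ and $\sigma_i$ disagree on two distinct vertices of $V\setminus V_i$ depends only on the blocks of these vertices. So these two orders have, on $V\setminus V_i$, a disagreement matrix with at most $1765k$ distinct rows. It follows that $T-V_i$ and the restriction of $\sigma$ have a disagreement matrix $M_i$ of rank at most $1766k$.

For $a,b\in[5]$, take the submatrix of $M_i$ indexed by $V_a\times V_b$, for some $i\notin\{a,b\}$. These $25$ submatrices together form a disagreement matrix for $T$ and $\sigma$. Its rank is at most $25\cdot 1766k\leq 10^5k$.
\end{proof}

We now restate Theorem~\ref{thm:tour} and complete its proof.

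\tourthm*

\begin{proof}
For the lower bound, let $T$ be obtained from the transitive tournament of order $s=k_1+k_2-1$ by substituting a directed triangle for each vertex. Pouzet et al.~\cite{PST} proved that $\inv(T)=s$. The inversion number of a subtournament of $T$ is at most the number of these triangles that it contains. So the inversion numbers of the two parts of any partition add up to at most $s$, and $f_T(k_1,k_2)>s$.

For the upper bound, let $k=\max\{k_1,k_2\}$, and let $T$ be a tournament with no partition of the required kind. Then no two disjoint subtournaments of $T$ both have inversion number at least $k$. Set
\[
\mathcal F=\{X\subseteq V(T)\mid \inv(T\langle X\rangle)\geq k+42\}.
\]
If $X,Y\in\mathcal F$ and $|X\cap Y|\leq 21$, then $\inv(T\langle X\setminus Y\rangle)\geq k$ by~\eqref{eq:lip}, which is impossible. Hence $|X\cap Y|\geq 22$ for all $X,Y\in\mathcal F$.

Assign each vertex independently and uniformly to one of nine parts. By Theorem~\ref{thm:frankl} with $p=4/9$, the union of four given parts belongs to $\mathcal F$ with probability at most $(4/5)^{22}$. Since $\binom94(4/5)^{22}<1$, there is a partition into nine parts such that no union of four parts belongs to $\mathcal F$.

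We claim that, for $4\leq j\leq 9$, every union $X$ of at most $j$ parts satisfies
\[
\tmr(T\langle X\rangle)\leq 10^{5(j-4)}(k+41).
\]
For $j=4$, this follows from Theorem~\ref{thm:tmr}. For $j\geq 5$, arrange $j$ given parts into five non-empty groups. Deleting a group leaves at most $j-1$ parts, so the claim follows by induction from Lemma~\ref{lem:glue}.

Taking $j=9$, we get $\inv(T)\leq 10^{25}(k+41)+1$. Hence $f_T(k_1,k_2)\leq 10^{27}(k_1+k_2)$.
\end{proof}

\section{Approximating the inversion number}\label{sec:hard}

We derive Theorem~\ref{thm:hard} from Lemmas~\ref{lem:upper} and~\ref{lem:lower} and the following result. A hypergraph is {\bf $c$-colourable} if its vertices can be coloured with $c$ colours so that no hyperedge is monochromatic.

\begin{theorem}[Dinur et al.~\cite{DRS}]\label{thm:drs}
For every fixed $c\geq 2$, it is NP-hard to distinguish $3$-uniform hypergraphs that are $2$-colourable from those that are not $c$-colourable.
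\end{theorem}

\hardthm*

\begin{proof}
Let $n=2(5\cdot 4^k+1)$, $W=[n]$ and $s=(4^kn)^{n/2}$. Given a $3$-uniform hypergraph $\mathcal H$, we construct a graph $G$ containing $W$.

For all $a<b$ in $W$ and each hyperedge $h$, add a path $P_{ab,h}$ from $a$ to $b$ with new internal vertices. It is the concatenation of six subpaths, one for each non-constant map $\varphi:h\to\{0,1\}$. The subpath for $\varphi$ has $b-a$ edges, whose borders are $\{a,a+1\},\dots,\{b-1,b\}$ in this order. Each of these edges $e$ has terminals $\pi(e)=\{a,b\}$ and label $\varphi_e=\varphi$.

Two edges $e,f$ are in conflict if they are remote and $\varphi_e$ and $\varphi_f$ take different values at some common vertex of their domains. As $k$ is fixed, $D=D(G)$ can be constructed in polynomial time. By Theorem~\ref{thm:drs}, it suffices to show that $\inv(D)\leq 1$ if $\mathcal H$ is $2$-colourable, and that $\mathcal H$ is $2^s$-colourable if $\inv(D)\leq k$.

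\medskip

Suppose that $\chi:V(\mathcal H)\to\{0,1\}$ is constant on no hyperedge. On $P_{ab,h}$, let $\rho$ map the vertices of the subpath for $\chi|_h$ to $a,a+1,\dots,b$ in order, all earlier vertices to $a$, and all later vertices to $b$. Call the edges of these subpaths long. A long edge is mapped onto its border, and any other edge is mapped to one of its terminals. Two long edges are never in conflict, since their labels are restrictions of $\chi$. As edges in conflict are remote, they are mapped to disjoint intervals. Lemma~\ref{lem:upper} with $Q=\emptyset$ gives $\inv(D)\leq 1$.

\medskip

Suppose now that $\inv(D)\leq k$, and take $Y$ and a colouring as in Lemma~\ref{lem:lower}. Partition $W$ into pairs $\pi_1,\dots,\pi_{n/2}$, each with exactly one member in $Y$. For every $i\in[n/2]$ and every hyperedge $h$, choose an edge $e(i,h)$ that leaves $Y$ on the path associated with $\pi_i$ and $h$. The {\bf signature} of $h$ is the list of the colours and borders of $e(1,h),\dots,e(n/2,h)$. There are at most $s$ signatures.

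Fix a signature. Since $n/2>5\cdot 4^k$, some colour appears in it at least six times. By Remark~\ref{rem:six}, there are $i\neq j$ such that, for all hyperedges $h,h'$ with this signature, $e(i,h)$ and $e(j,h')$ are remote and have the same colour. These edges are not in conflict, so $\varphi_{e(i,h)}$ and $\varphi_{e(j,h')}$ agree on $h\cap h'$. Taking $h=h'$ gives $\varphi_{e(i,h)}=\varphi_{e(j,h)}$. Hence the maps $\varphi_{e(i,h)}$ are pairwise compatible. They extend to a map $V(\mathcal H)\to\{0,1\}$ that is constant on no hyperedge with this signature.

The product of these maps over all signatures shows that $\mathcal H$ is $2^s$-colourable.
\end{proof}

\section{Further research}\label{sec:further}

\subsection{Weaker forms of splitting}

The order of the oriented graphs of Theorem~\ref{thm:main} is enormous compared with $k$. This leaves room for a version of Conjecture~\ref{conj:split} in which the threshold grows slowly with the order.

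\begin{problem}
Let $g(n)$ be the largest inversion number of an oriented graph of order $n$ with no two vertex-disjoint subdigraphs of inversion number at least $2$. By Theorem~\ref{thm:main}, $g(n)$ tends to infinity. Is $g(n)=\bigO(\log n)$?
\end{problem}

Our construction makes essential use of the fact that deleting one key removes many arcs, so it does not answer the analogous question for arcs.

\begin{problem}
Does every oriented graph of sufficiently large inversion number contain two arc-disjoint subdigraphs of inversion number at least $k$?
\end{problem}

\subsection{Tournaments}

The constant in Theorem~\ref{thm:tour} is presumably far from optimal. By~\eqref{eq:lip}, a positive answer to the following question would give a bound of the form $f_T(k_1,k_2)\leq k_1+\bigO(k_2)$.

\begin{problem}
Is there a constant $C$ such that every tournament of inversion number at least $Ck$ has a subtournament of order at most $Ck$ and inversion number at least $k$?
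\end{problem}

For fixed $k$, one can decide in quadratic time whether a tournament has inversion number at most $k$~\cite{APSSW}. So Theorem~\ref{thm:hard} does not extend to tournaments unless P${}={}$NP, and we are led to ask the following.

\begin{problem}
Can the inversion number of a tournament be approximated within a constant factor in polynomial time?
\end{problem}

\end{document}
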